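\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\H{\mathbb{H}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\IM}{IM}

\begin{document}

\title[Alternating sum formulae and a converse]{Alternating sum formulae for the signature and the nullity, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasbach, Futer, Kalfagianni, Lin and Stoltzfus computed the determinant of a link from the numbers of quasi-trees of each genus in the dessin of a projection. We find all link invariants that can be computed from these numbers.

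A sequence of alternating sums, of which theirs is the first, gives the nullity. Together with the numbers of vertices and of positive crossings, it also gives the signature. Conversely, links with equal determinant and nullity have projections with the same number of quasi-trees in every genus. In particular, two knots have such projections if and only if their determinants agree.
\end{abstract}

\maketitle

\section{Introduction}

The determinant and the signature of an alternating link can both be found by counting in a connected alternating projection. For the determinant one counts the spanning trees of a checkerboard graph. For the signature, Traczyk \cite{Tra} proved that $\sigma=v-c_+-1$, where $v$ is the number of circles in the all-$A$ state and $c_+$ is the number of positive crossings.

Dasbach, Futer, Kalfagianni, Lin and Stoltzfus \cite{DFKLS2} extended the first count to all connected projections. If the all-$A$ dessin $\D$ has $s(j,\D)$ spanning quasi-trees of genus $j$, then the determinant is $|\sum_j(-1)^js(j,\D)|$. A formula of this kind for checkerboard colorable virtual links was recently given in \cite{AQS}. Less is known about the second count. Dasbach and Lowrance showed that $0\le \sigma-(v-c_+-1)\le 2g(\D)$ \cite{DL1}, and they determined the signature of a knot when the genus $g(\D)$ is one \cite{DL2}. They use a congruence modulo $4$, which no longer suffices in genus two.

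The polynomial $\sum_j s(j,\D)t^j$ has also been studied as a whole. It records the ranks of the spanning tree complex for Khovanov homology \cite{CKS}, it has real roots \cite{MMN}, and its coefficients are ultra-log-concave \cite{DK}. Champanerkar and Kofman \cite[Question 1]{CK} asked whether it is a knot invariant on projections of minimal genus, and Armond and Cohen \cite{AC} showed that it is not. This leaves the question of how much invariant information the polynomial does contain. We answer that question in two steps.

First we show that it contains more than the determinant. Consider the alternating sums
\[
d_k=\sum_j(-1)^{j-k}\binom jk s(j,\D),\qquad 0\le k\le g(\D),
\]
so that $|d_0|$ is the determinant. In Theorem \ref{thm:main} we prove that the nullity of the link is the index $\nu$ of the first non-zero sum, and that
\[
\sigma=v-c_+-1+\nu+2\,\#\{\text{sign changes in } d_0,d_1,\dots,d_{g(\D)}\}.
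\]
This holds for all links and in every genus, and it contains the results of \cite{Tra,DL1,DL2} just quoted. The proof joins the Gordon--Litherland formula \cite{GL} and the correspondence of \cite{CKS} to an idea of Bronski and DeVille \cite{BD}, who read the inertia of a signed Laplacian from the roots of a spanning tree polynomial.

Second, we prove that it contains nothing else. By Theorem \ref{thm:converse}, any finitely many links with the same determinant and nullity have projections for which all the numbers $s(j,\D)$ coincide, as do the numbers of vertices, edges and faces. The genus needed is linear in the number of crossings of the given projections. If the signatures agree, then the numbers of positive crossings coincide too. So a link invariant can be computed from these data, on all connected projections, exactly when it is a function of the determinant, the nullity and the signature. This converse is the main new construction of the paper.

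Section 2 fixes notation and states the results we use. Section 3 proves the formulae for the nullity and the signature, and Section 4 specializes them to dessins of small genus or with one vertex. The converse is proved in Section 5. Section 6 extends the formulae to dessins that do not come from a planar projection.

\section{The dessin and the checkerboard graph of a projection}

Until Section 6, projections are connected and lie on the $2$-sphere. Let $P$ be a projection of an oriented link $L$, with $c_+(P)$ positive and $c_-(P)$ negative crossings.

The all-$A$ dessin $\D$ of $P$ is an oriented ribbon graph, constructed in \cite{DFKLS1}, with a vertex for each circle of the all-$A$ state and an edge for each crossing. We write $v,e,f$ for the numbers of vertices, edges and faces of a dessin, and $g$ for its genus. A spanning sub-dessin $\H\subset\D$ corresponds to the state with $B$-splicings exactly at the edges of $\H$, and this state has $f(\H)$ circles. If $f(\H)=1$, then $\H$ is a \emph{spanning quasi-tree}, and Euler's formula gives
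\begin{equation}\label{eq:euler}
e(\H)=v(\D)-1+2g(\H).
\end{equation}

Let $s(j,\D)$ be the number of spanning quasi-trees of genus $j$. The numbers $s(0,\D)$ and $s(g(\D),\D)$ count the spanning trees of $\D$ and of its dual $\D^*$ \cite[Section 4]{DFKLS2}, so both are positive.

\begin{df}\label{df:sums}
The \emph{quasi-tree polynomial} and the \emph{alternating sums} of $P$ are
\[
q_P(t)=\sum_{j=0}^{g(\D)}s(j,\D)\,t^j,\qquad
d_k(P)=\sum_{j=k}^{g(\D)}(-1)^{j-k}\binom jk s(j,\D).
\]
Thus $q_P(u-1)=\sum_k d_k(P)u^k$. Let $\nu(P)$ be the least $k$ with $d_k(P)\neq0$. Let $r(P)$ be the number of sign changes in $d_0(P),\dots,d_{g(\D)}(P)$, zero terms being ignored.
\end{df}

Shade the regions of $P$ in either checkerboard fashion. The \emph{checkerboard graph} $\Gamma$ has a vertex for each shaded region and an edge for each crossing. An edge is an \emph{$A$-edge} if the $A$-splicing separates the two shaded corners of its crossing, and a \emph{$B$-edge} otherwise. Call the two sets of edges $E_A$ and $E_B$. Every connected plane graph with edges labelled $A$ and $B$ comes from a projection.

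Suppose that $\Gamma$ has $n+1$ vertices, and choose one as the root. Direct the edges arbitrarily. Let $b_e\in\Z^n$ be the signed incidence vector of the edge $e$, with the coordinate of the root removed. Put
\[
\Lambda_A=\sum_{e\in E_A}b_eb_e^T,\qquad
\Lambda_B=\sum_{e\in E_B}b_eb_e^T,\qquad
G=\Lambda_A-\Lambda_B .
\]
The matrix $G$ is the Goeritz matrix. We denote the signature of a symmetric or Hermitian matrix by $\sig$. The \emph{nullity} $\nul(L)$ is the first Betti number of the double branched cover $\Sigma(L)$; it vanishes for knots. The positive trefoil has signature $-2$.

\begin{thm}[\cite{GL}; see also {\cite[Chapter 9]{Lic}}]\label{thm:GL}
The matrix $G$ presents $H_1(\Sigma(L);\Z)$. In particular $\det(L)=|\det G|$ and $\nul(L)=\dim\ker G$. Moreover,
\[
\sigma(L)=\sig G+|E_B|-c_+(P).
\]
\end{thm}

In \cite[Section 5]{DL1}, whose conventions we follow, the correction term appears as the number of negative crossings in $E_B$ minus the number of positive crossings in $E_A$. This equals $|E_B|-c_+(P)$.

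We also use the weighted matrix-tree theorem: for arbitrary edge weights $w_e$,
\begin{equation}\label{eq:kirchhoff}
\det\Big(\sum_e w_e\,b_eb_e^T\Big)=\sum_T\prod_{e\in T}w_e,
\end{equation}
where $T$ runs over the spanning trees. The next lemma combines it with the bijection of Champanerkar, Kofman and Stoltzfus \cite{CKS}.

\begin{lem}\label{lem:pencil}
The number $\kappa=\frac12\big(n+v(\D)-1-|E_B|\big)$ is a non-negative integer, and
\[
t^\kappa q_P(t)=\sum_{T}t^{|T\cap E_A|}=\det(t\Lambda_A+\Lambda_B).
\]
\end{lem}

\begin{proof}
Given a state, let $T$ be the set of edges at which the splicing joins the shaded corners. The circles of the state bound a planar neighborhood of the spanning subgraph $T$. Hence there is one circle exactly when $T$ is a spanning tree.

The $B$-splicings occur at $(T\cap E_A)\cup(E_B\setminus T)$. For a spanning tree this set has $2|T\cap E_A|+|E_B|-n$ elements. By \eqref{eq:euler}, the corresponding quasi-tree has genus $|T\cap E_A|-\kappa$. This proves the first equality. Since $s(0,\D)>0$, it also proves the claim about $\kappa$. The second equality is \eqref{eq:kirchhoff}.
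\end{proof}

\section{Quasi-trees determine the nullity and the signature}

Part (1) of the following theorem is \cite[Theorem 3.2]{DFKLS2}. It is listed because the same argument proves it.

\begin{thm}\label{thm:main}
Let $P$ be a connected projection of an oriented link $L$, with all-$A$ dessin $\D$. Then
\begin{enumerate}
\item $\det(L)=|d_0(P)|$,
\item $\nul(L)=\nu(P)$,
\item $\sigma(L)=v(\D)-c_+(P)-1+\nu(P)+2r(P)$.
\end{enumerate}
Moreover, the roots of $q_P$ are real and negative. Counted with multiplicity, $\nu(P)$ of them equal $-1$ and $r(P)$ of them lie in $(-1,0)$.
\end{thm}

\begin{proof}
Setting $t=-1$ in Lemma \ref{lem:pencil} gives $|d_0(P)|=|\det G|$, which is (1).

The matrices $\Lambda_A$ and $\Lambda_B$ are positive semidefinite. Their sum is positive definite, because $\Gamma$ is connected. So a single real congruence takes $\Lambda_A$ to $\operatorname{diag}(\alpha_i)$ and $\Lambda_B$ to $\operatorname{diag}(1-\alpha_i)$, with $\alpha_1,\dots,\alpha_n\in[0,1]$. It takes $G$ to $\operatorname{diag}(2\alpha_i-1)$. For some $C>0$ we then have
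\[
t^\kappa q_P(t)=C\prod_{i=1}^n(\alpha_it+1-\alpha_i).
\]
Since $q_P(0)\ne0$, exactly $\kappa$ of the $\alpha_i$ equal $1$. The roots of $q_P$ are the negative numbers $1-1/\alpha_i$ with $0<\alpha_i<1$. Such a root equals $-1$ exactly when $\alpha_i=\frac12$, and exceeds $-1$ exactly when $\alpha_i>\frac12$.

The polynomial $\sum_kd_k(P)u^k=q_P(u-1)$ vanishes to order $\nu(P)$ at $u=0$. All its roots are real, so Descartes' rule of signs is exact, and it has $r(P)$ positive roots. This proves the last assertion of the theorem.

It follows that $G$ has nullity $\nu(P)$, which is (2), and that $G$ has $\kappa+r(P)$ positive eigenvalues. Therefore
\[
\sig G=2\big(\kappa+r(P)\big)+\nu(P)-n=v(\D)-1-|E_B|+\nu(P)+2r(P).
\]
Now (3) follows from Theorem \ref{thm:GL}.
\end{proof}

\begin{remark}
As $q_P$ has degree $g(\D)$, we have $0\le\nu(P)+2r(P)\le2g(\D)$. This recovers the inequality of \cite{DL1} and settles its cases of equality. The lower bound is attained exactly when all roots of $q_P$ are less than $-1$, and the upper bound exactly when all are greater than $-1$.
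\end{remark}

\begin{example}
Let $P$ be the closure of the positive braid $(\sigma_1\sigma_2)^m$, $m\geq 3$, a projection of the torus link $T(3,m)$. Here $v(\D)=3$ and $c_+(P)=2m$. One checkerboard graph is a wheel, whose $m$ spokes are $A$-edges and whose rim consists of $B$-edges. The eigenvalues of the Laplacian of the rim give
\[
q_P(t)=\prod_{k=1}^{m-1}\Big(t+4\sin^2\frac{\pi k}{m}\Big).
\]
Hence $r(P)=2\lceil m/6\rceil-2$, while $\nu(P)$ is $2$ if $6\mid m$ and $0$ otherwise. For $m=7$, the bounds of \cite{DL1} and the congruence modulo $4$ allow the values $-12,-8,-4,0$. Theorem \ref{thm:main} selects the correct value $-8$.
\end{example}

For a knot, the spanning trees of $\Gamma$ generate complexes for reduced Khovanov homology and for knot Floer homology. In both, a tree whose quasi-tree has genus $j$ lies in $\delta$-grading $\delta_{\max}-j$, where $2\delta_{\max}=1+c_+(P)-v(\D)$ \cite[Sections 3 and 4]{DL1}. The ranks of these complexes already determine the signature.

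\begin{cor}\label{cor:winding}
Let $P$ be a projection of a knot $K$. As $x$ runs counterclockwise around the unit circle, $\sum_Tx^{\delta(T)}$ has winding number $-\sigma(K)/2$ about the origin.
\end{cor}

\begin{proof}
The sum is $x^{\delta_{\max}}q_P(1/x)$. Since $\nu(P)=0$, the polynomial $q_P$ has no root on the unit circle, and it has $r(P)$ roots inside. The winding number is therefore $\delta_{\max}-r(P)=-\sigma(K)/2$.
\end{proof}

\section{Dessins of small genus or with one vertex}

In genus one, the determinant is the absolute value of a difference of two spanning tree counts \cite[Corollary 4.2]{DFKLS2}. The sign of that difference gives the signature.

\begin{cor}
Write $s_j=s(j,\D)$, and let $\sign(0)=0$.
\begin{enumerate}
\item If $g(\D)=1$, then $\sigma(L)=v(\D)-c_+(P)+\sign(s_1-s_0)$.
\item If $g(\D)=2$, then
\[
\sigma(L)=v(\D)-c_+(P)+1+\big(1+\sign(s_0-s_1+s_2)\big)\sign(s_2-s_0).
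\]
\end{enumerate}
\end{cor}

\begin{proof}
If the $t_i$ are the roots of $q_P$, then $\nu(P)+2r(P)=g(\D)+\sum_i\sign(t_i+1)$. In genus one the root is $-s_0/s_1$, which gives (1).

In genus two, $q_P(-1)=s_0-s_1+s_2$. This number is negative if the roots lie on opposite sides of $-1$, zero if one of them is $-1$, and positive if they lie on the same side. In the last two cases, the equation $t_1t_2=s_0/s_2$ shows that $\sum_i\sign(t_i+1)$ equals $\sign(s_2-s_0)$ and $2\sign(s_2-s_0)$, respectively.
\end{proof}

A dessin with one vertex is a chord diagram. Its intersection matrix $\IM(\D)$ is real and skew-symmetric, and by \cite[Section 5]{DFKLS2}
\[
\det(xI-\IM(\D))=x^{e(\D)}q_P(x^{-2}).
\]
It is deduced there that $\det(L)=|\det(I+\sqrt{-1}\,\IM(\D))|$. The same matrix gives the other two invariants.

\begin{cor}
If $\D$ has one vertex, then the Hermitian matrix $I+\sqrt{-1}\,\IM(\D)$ has nullity $\nul(L)$ and signature $c_-(P)-\sigma(L)$.
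\end{cor}

\begin{proof}
Each root $t_i$ of $q_P$ contributes the two eigenvalues $1\pm|t_i|^{-1/2}$, and all other eigenvalues equal $1$. So $\nu(P)$ eigenvalues are zero and $r(P)$ are negative. The signature is $e(\D)-\nu(P)-2r(P)$, and Theorem \ref{thm:main} applies with $v(\D)=1$.
\end{proof}

\section{Quasi-trees determine nothing else}

\subsection{The converse}

\begin{thm}\label{thm:converse}
For links $L_1,\dots,L_p$ the following are equivalent.
\begin{enumerate}
\item The links have the same determinant and the same nullity.
\item The links have connected projections $P_1,\dots,P_p$ whose all-$A$ dessins satisfy $s(j,\D_1)=\dots=s(j,\D_p)$ for all $j$.
\end{enumerate}
Suppose that these conditions hold, and that $L_i$ has a connected projection with $c_i$ crossings. Then the $\D_i$ can be chosen to have genus at most $2(c_1+\dots+c_p)$, and to have equal numbers of vertices, of edges and of faces. For such a choice and any orientations, $c_+(P_i)=c_+(P_k)$ if and only if $\sigma(L_i)=\sigma(L_k)$.
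\end{thm}

The proof takes up the rest of the section. We pass to graphs with rational edge weights, which give projections after a common rescaling. With rational weights, every real-rooted rational polynomial with constant term $1$ turns out to be, up to sign, a quotient of two polynomials of the unknot. This lets us cancel everything except the lowest term of the polynomial of a link.

\subsection{Weighted graphs}

\begin{df}
A \emph{weighted graph} $W$ is a plane graph in which each edge $e$ has a \emph{sign} $\varepsilon_e\in\{-1,0,1\}$ and a \emph{mass} $m_e\in\Q_{>0}$, such that the edges of non-zero sign form a connected spanning subgraph. Regard this subgraph as a checkerboard graph, with sign $-1$ for $A$-edges and $+1$ for $B$-edges, and call its link $L(W)$. Put
\[
\Phi_W(u)=\sum_T\prod_{e\in T}(\varepsilon_e+m_eu),
\]
where $T$ runs over all spanning trees of $W$. We call $W$ \emph{trivial} if the edges of non-zero sign form a spanning tree.
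\end{df}

The polynomial $\Phi_W$ has positive leading coefficient, and its degree is one less than the number of vertices. Write $W\vee U$ for a union of $W$ and $U$ at one vertex, with $U$ drawn in a face of $W$. Then $\Phi_{W\vee U}=\Phi_W\Phi_U$. If $U$ is trivial, then $L(W\vee U)=L(W)$, since removing a pendant edge from a checkerboard graph is a Reidemeister I move. If both graphs are trivial, so is their union.

\begin{lem}\label{lem:inflate}
Let $W$ be a weighted graph, and let $N$ be a positive integer such that every $Nm_e$ is an integer greater than $1$. Then $L(W)$ has a connected projection $P$ with
\[
q_P(t)=\Phi_W\big(N(1+t)\big).
\]
\end{lem}

\begin{proof}
Replace each edge $e$ by a bundle of parallel edges, of which $Nm_e$ are $A$-edges and $Nm_e+\varepsilon_e$ are $B$-edges. Let $P$ be the projection with this checkerboard graph.

Neighboring edges of different types in a bundle cancel by a Reidemeister II move. After all such moves, the bundle has become one $A$-edge, no edge, or one $B$-edge, according as $\varepsilon_e$ is $-1$, $0$ or $1$. So $P$ is a projection of $L(W)$.

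Give $A$-edges weight $t$ and $B$-edges weight $1$. The bundle of $e$ has total weight $\varepsilon_e+m_eN(1+t)$. Lemma \ref{lem:pencil} thus gives $t^\kappa q_P(t)=\Phi_W(N(1+t))$. The right side is positive at $t=0$, because every $\varepsilon_e+Nm_e$ is positive. Hence $\kappa=0$.
\end{proof}

\begin{lem}\label{lem:normalize}
Let $L$ be a link of nullity $\nu$ that has a connected projection with $c$ crossings. Put $C=\det(L)$ if $\nu=0$, and $C=1$ if $\nu>0$. Then there is a weighted graph $W$ with $L(W)=L$, with $\deg\Phi_W\le c/2$, and with
\[
\Phi_W(u)=\pm\, C\,u^\nu\varphi(u),
\]
where $\varphi\in\Q[u]$ has only real roots and $\varphi(0)=1$.
\end{lem}

\begin{proof}
The projection has $c+2$ regions, so one of its checkerboard graphs has at most $c/2+1$ vertices. Let $W$ be this graph, with signs $-1$ on $E_A$ and $+1$ on $E_B$, and with masses $m=(m_e)$ still to be chosen. By \eqref{eq:kirchhoff},
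\[
\Phi_W(u)=\det(uM-G),\qquad M=\sum_em_e\,b_eb_e^T .
\]
The matrix $M$ is positive definite. The roots of $\Phi_W$ are therefore the eigenvalues of the symmetric matrix $M^{-1/2}GM^{-1/2}$. They are real, and exactly $\nu$ of them are zero. So the coefficient $\theta(m)$ of $u^\nu$ is the lowest non-zero coefficient of $\Phi_W$, for every choice of positive masses. It remains to arrange that $|\theta(m)|=C$.

If $\nu=0$, then $|\theta(m)|=|\det G|=C$ for all $m$.

Let $\nu>0$. By the definition of $\Phi_W$, the function $\theta$ is an integer polynomial, homogeneous of degree $\nu$, and of degree at most one in each variable. By Euler's identity some partial derivative $\partial\theta/\partial m_e$ is non-zero at $m=(1,\dots,1)$. Vary this $m_e$ alone. Then $\theta$ is a non-constant affine function of $m_e$ with integer coefficients. Hence, as $m_e$ runs over the positive rationals, $|\theta|$ takes every rational value in some open interval of positive numbers. That interval contains $\rho^\nu$ for some rational $\rho>0$. Choose $m$ with $|\theta(m)|=\rho^\nu$, and divide all masses by $\rho$.
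\end{proof}

\subsection{Polynomials of the unknot}

The next proof uses the classical partial fraction construction of a bordered diagonal matrix with given spectrum; see \cite{BG}. We adapt it to indefinite signs, and we repeat diagonal entries to keep the matrix rational. Repeated branches play a similar role in Salez's construction of trees with a given eigenvalue \cite{Sal}.

\begin{lem}\label{lem:unknot}
Let $\varphi\in\Q[u]$ have only real roots, and let $\varphi(0)=1$. Then there are trivial weighted graphs $U$ and $U'$ with
\[
\Phi_{U'}=\pm\,\varphi\,\Phi_U\qquad\text{and}\qquad \deg\Phi_{U'}\le4\deg\varphi .
\]
\end{lem}

\begin{proof}
For $\varphi=1$, take both graphs to be a single vertex. Unions at a vertex show that the statement passes to products. So we may assume that $\varphi$ is irreducible over $\Q$. Then
\[
\varphi(u)=\prod_{i=1}^{\ell}(1+\lambda_iu)
\]
with distinct non-zero real numbers $\lambda_i$. Put $\varepsilon_i=\sign\lambda_i$. If $\ell=1$, let $U$ be a vertex and let $U'$ be a single edge of sign $\varepsilon_1$ and mass $|\lambda_1|$. From now on let $\ell\ge2$.

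\smallskip
\emph{Step 1: partial fractions.}
Let $a_1,\dots,a_{\ell-1}$ be distinct rational numbers. Then
\[
\frac{\prod_{i\le\ell}(y+\lambda_i)}{\prod_{i<\ell}(y+a_i)}
=y+a_\ell-\sum_{i<\ell}\frac{\gamma_i}{y+a_i},
\]
where $a_\ell=\sum_{i\le\ell}\lambda_i-\sum_{i<\ell}a_i$ and
\[
\gamma_i=(a_i-\lambda_i)(\lambda_\ell-a_i)\prod_{j<\ell,\ j\ne i}\frac{\lambda_j-a_i}{a_j-a_i}.
\]
The numbers $a_\ell$ and $\gamma_i$ are rational, since the left side lies in $\Q(y)$. Substituting $y=1/u$ and multiplying by $u$ gives
\begin{equation}\label{eq:partial}
\frac{\varphi(u)}{\prod_{i<\ell}(1+a_iu)}=1+a_\ell u-\sum_{i<\ell}\frac{\gamma_iu^2}{1+a_iu}.
\end{equation}

Let $(a_1,\dots,a_{\ell-1})$ tend to $(\lambda_1,\dots,\lambda_{\ell-1})$. Then $a_\ell\to\lambda_\ell$ and $\gamma_i\to0$, while $\gamma_i/(a_i-\lambda_i)\to\lambda_\ell-\lambda_i\neq0$. So we can prescribe the sign of each $\gamma_i$ by choosing the side from which $a_i$ approaches $\lambda_i$. We may therefore fix the rational numbers $a_i$ so that
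\begin{gather}
\sign a_i=\varepsilon_i\quad(i\le\ell),\qquad
\sign\gamma_i=\varepsilon_i\varepsilon_\ell\quad(i<\ell),\label{eq:signs}\\
2\sum_{i<\ell}\sqrt{|\gamma_i|}<\min_{i\le\ell}|a_i|.\label{eq:small}
\end{gather}
By Lagrange's four-square theorem, we can write
\[
|\gamma_i|=\sum_{j=1}^{k_i}\beta_{ij}^2\qquad\text{with } 1\le k_i\le4 \text{ and } \beta_{ij}\in\Q_{>0}.
\]
The Cauchy--Schwarz inequality gives $\sum_j\beta_{ij}\le2\sqrt{|\gamma_i|}$.

\smallskip
\emph{Step 2: the graph.}
The vertices of $U'$ are a root $o$, a hub $w$, and vertices $w_{ij}$ for $i<\ell$ and $1\le j\le k_i$. The edges are as follows.
\[
\begin{array}{c|c|c}
\text{edge}&\text{sign}&\text{mass}\\ \hline
o\,w&\varepsilon_\ell&|a_\ell|-\sum_{i,j}\beta_{ij}\\
o\,w_{ij}&\varepsilon_i&|a_i|-\beta_{ij}\\
w\,w_{ij}&0&\beta_{ij}
\end{array}
\]
The masses are rational, and they are positive by \eqref{eq:small}. The graph consists of internally disjoint paths from $o$ to $w$, so it is planar. The edges of non-zero sign form a star centered at $o$. Thus $U'$ is a trivial weighted graph, and $\deg\Phi_{U'}\le1+4(\ell-1)$.

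\smallskip
\emph{Step 3: its polynomial.}
By \eqref{eq:kirchhoff}, $\Phi_{U'}$ is the determinant of a symmetric matrix indexed by $w$ and the $w_{ij}$. By \eqref{eq:signs}, the diagonal entry at $w$ is $\varepsilon_\ell(1+a_\ell u)$, and the one at $w_{ij}$ is $\varepsilon_i(1+a_iu)$. The entry between $w$ and $w_{ij}$ is $-\beta_{ij}u$, and all other entries vanish. Taking a Schur complement, we get
\[
\Phi_{U'}=\pm\prod_{i<\ell}(1+a_iu)^{k_i}\cdot
\Big(1+a_\ell u-\sum_{i<\ell}\frac{\varepsilon_i\varepsilon_\ell|\gamma_i|\,u^2}{1+a_iu}\Big).
\]
Since $\varepsilon_i\varepsilon_\ell|\gamma_i|=\gamma_i$, equation \eqref{eq:partial} turns this into
\[
\Phi_{U'}=\pm\,\varphi(u)\prod_{i<\ell}(1+a_iu)^{k_i-1}.
\]
Finally, let $U$ be a path that has $k_i-1$ edges of sign $\varepsilon_i$ and mass $|a_i|$ for each $i<\ell$. Then $U$ is trivial and $\Phi_U=\pm\prod_{i<\ell}(1+a_iu)^{k_i-1}$.
\end{proof}

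\subsection{Proof of the converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} shows that (2) implies (1).

Assume (1). Lemma \ref{lem:normalize} gives weighted graphs $W_i$ with $L(W_i)=L_i$ and $\Phi_{W_i}=\pm Cu^\nu\varphi_i$, where $C$ and $\nu$ do not depend on $i$. Lemma \ref{lem:unknot} gives trivial weighted graphs $U_i$ and $U_i'$ with $\Phi_{U_i'}=\pm\varphi_i\Phi_{U_i}$. Put
\[
\widehat W_i=W_i\vee U_i\vee\bigvee_{k\ne i}U_k' .
\]
Then $L(\widehat W_i)=L_i$ and
\[
\Phi_{\widehat W_i}=\pm\, C\,u^\nu\prod_{k=1}^p\Phi_{U_k'} .
\]
All leading coefficients are positive, so the sign is $+$ for every $i$. Thus the $\widehat W_i$ have the same polynomial. Choose one integer $N$ that satisfies the hypothesis of Lemma \ref{lem:inflate} for all of them. That lemma gives projections $P_i$ of $L_i$ with $q_{P_1}=\dots=q_{P_p}$, which is (2).

The common genus of the dessins is the degree of this polynomial. It is at most
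\[
\nu+4\sum_k\deg\varphi_k\le4\sum_k\deg\Phi_{W_k}\le2\sum_kc_k .
\]

Adding a pendant edge to the checkerboard graph of $P_i$ does not change the link. By Lemma \ref{lem:pencil} it does not change $q_{P_i}$ either. A pendant $A$-edge adds a circle to the all-$A$ state and none to the all-$B$ state, so it raises $v(\D_i)$ by one and fixes $f(\D_i)$. A pendant $B$-edge does the reverse. In this way we make $v(\D_i)$ and $f(\D_i)$ independent of $i$. By Euler's formula, $e(\D_i)$ is then independent of $i$ as well. Finally, Theorem \ref{thm:main}(3) shows that $\sigma(L_i)+c_+(P_i)$ is independent of $i$, which is the last claim.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:converse} together give the classification announced in the introduction.

\begin{cor}\label{cor:classification}
Let $I$ be an invariant of oriented links, with values in any set.
\begin{enumerate}
\item There is a function that computes $I$ from the sequence $(s(j,\D))_j$, for every connected projection, if and only if $I$ is a function of the determinant and the nullity.
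\item There is a function that computes $I$ from this sequence together with $v(\D)$, $e(\D)$, $f(\D)$ and $c_+(P)$, for every connected projection, if and only if $I$ is a function of the determinant, the nullity and the signature.
\end{enumerate}
The same holds for invariants of knots, with the nullity omitted. \qed
\end{cor}

Likewise, by Corollary \ref{cor:winding}, two knots have projections whose spanning tree complexes have equal rank in every $\delta$-grading if and only if they have the same determinant and the same signature.

\begin{example}
The positive pretzel projection of type $(-2,3,5)$ of the torus knot $T(3,5)$ has $q_P=16+15t$. So does the projection of the unknot whose checkerboard graph has two vertices, joined by $15$ $A$-edges and $16$ $B$-edges. By Theorem \ref{thm:converse}, every knot of determinant one shares a quasi-tree polynomial with the unknot.
\end{example}

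\begin{remark}
The projections we construct are in general composite and far from minimal. One cannot require minimal genus in Theorem \ref{thm:converse}: the degree of $q_P$ is the genus, and $T(3,5)$, unlike the unknot, has no projection of genus zero. We do not know whether the genus in the theorem can be bounded in terms of the minimal dessin genera of the links alone.
\end{remark}

\section{Dessins of projections on surfaces}

Definition \ref{df:sums} makes sense for every connected dessin, and Theorem \ref{thm:main} has a version in that generality.

Let $P$ be a projection of an oriented link on a closed connected oriented surface $S$. Assume that its regions are disks and that they have a checkerboard shading. Define $\Gamma\subset S$, $E_A$ and $E_B$ as before. The all-$A$ dessin $\D$ is the partial dual of $\Gamma$ with respect to $E_B$, so it is connected and orientable \cite{Chm}. The spanning quasi-trees $Q$ of $\Gamma$ correspond to the spanning quasi-trees $(Q\cap E_A)\cup(E_B\setminus Q)$ of $\D$, since both describe the states with one circle. Every connected dessin occurs, already with $E_B=\emptyset$.

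View $H_1(\Gamma;\Z)$ as the lattice of integer cycles $\xi=(\xi_e)$. Let $J$ be the form on it given by intersection numbers in $S$, and put
\[
C_A(\xi,\eta)=\sum_{e\in E_A}\xi_e\eta_e,\qquad
C_B(\xi,\eta)=\sum_{e\in E_B}\xi_e\eta_e .
\]
We identify these forms with their matrices in an integral basis, and consider the Hermitian matrix
\[
h=C_B-C_A+\sqrt{-1}\,J .
\]
Up to sign conventions, $V=C_B-C_A+J$ is the mock Seifert matrix that Boden and Karimi \cite{BK} attach to the shaded surface. The matrix $2h$ is its Levine--Tristram form $(1-\omega)V+(1-\bar\omega)V^T$ at $\omega=-\sqrt{-1}$. On the sphere $J=0$, and $h$ is a Goeritz matrix for the opposite shading.

\begin{thm}
We have $|\det h|=|d_0(P)|$ and $\dim\ker h=\nu(P)$, and
\[
\sig h+|E_A|-c_+(P)=v(\D)-c_+(P)-1+\nu(P)+2r(P).
\]
In particular, these three quantities are the same for the two shadings.
\end{thm}

\begin{proof}
We start from a form of the matrix--quasi-tree theorem (compare \cite{MMN}):
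\begin{equation}\label{eq:mqt}
\det\Big(J+\sum_ew_e\,\xi_e\eta_e\Big)=\sum_Q\prod_{e\notin Q}w_e .
\end{equation}
To check it, note that the left side has degree at most one in each $w_e$. Fix a set $F$ of edges, put $w_e=0$ for $e\notin F$, and consider the coefficient of $\prod_{e\in F}w_e$. If $\Gamma-F$ is disconnected, the functionals $\xi_e$ with $e\in F$ are linearly dependent. The determinant then has total degree less than $|F|$, and the coefficient is $0$. Otherwise, use the fundamental cycles of a spanning tree of $\Gamma-F$ as a basis of $H_1(\Gamma;\Z)$. The $w_e$ with $e\in F$ then occur only on the diagonal, and the coefficient is the determinant of $J$ on $H_1(\Gamma-F;\Z)$. This is $1$ if a neighborhood of $\Gamma-F$ in $S$ has one boundary circle, and $0$ otherwise. This proves \eqref{eq:mqt}.

Put $\mu=v(\D)-1-|E_A|$. From \eqref{eq:mqt} and \eqref{eq:euler} we get
\[
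\det(zC_B+z^{-1}C_A+J)=z^{\mu}q_P(z^2).
\]
If $\operatorname{Re}z>0$, the matrix on the left has positive definite Hermitian part, so it is invertible. Hence the roots of $q_P$ are real and negative. As in Section 3, $\nu(P)$ of them equal $-1$ and $r(P)$ of them lie in $(-1,0)$.

For $x>0$ let $h(x)=xC_B-x^{-1}C_A+\sqrt{-1}\,J$. Taking $z=-\sqrt{-1}\,x$ gives
\begin{equation}\label{eq:deth}
\det h(x)=\pm\, x^{\mu}q_P(-x^2).
\end{equation}
At $x=1$ this is the first claim.

Next we find the signature of $h(x)$ for small $x$. Write $H_1(\Gamma;\R)=X\oplus Y\oplus R$, where $Y\oplus R=\ker C_A$ and $R$ is the radical of the restriction of $J$ to $\ker C_A$. Rescale the three summands by $x^{1/2}$, $1$ and $x^{-1/2}$. As $x\to0$, the rescaled form tends to
\[
\begin{pmatrix}
-C_A|_X&0&\sqrt{-1}\,J_{XR}\\
0&\sqrt{-1}\,J|_Y&0\\
\sqrt{-1}\,J_{RX}&0&C_B|_R
\end{pmatrix}.
\]
The first diagonal block is negative definite and the third is positive definite. The second is non-degenerate of signature zero. So the limit is non-degenerate, with signature $\dim R-\dim X$. Undoing the rescaling, we see that $\det h(x)$ has order $\dim R-\dim X$ at $x=0$. By \eqref{eq:deth} this order is $\mu$. Hence $\sig h(x)=\mu$ for small $x>0$.

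By Rellich's theorem, the eigenvalues and unit eigenvectors of the analytic Hermitian family $h(x)$ can be chosen analytic in $x>0$. Since $h'(x)=C_B+x^{-2}C_A$ is positive definite, each eigenvalue has positive derivative. So the nullity of $h(x)$ equals the order of vanishing of $\det h$ at $x$, and every eigenvalue that vanishes passes from negative to positive. By \eqref{eq:deth}, $r(P)$ eigenvalues do so for $0<x<1$, and $\nu(P)$ more reach zero at $x=1$. Thus $\dim\ker h=\nu(P)$ and $\sig h=\mu+2r(P)+\nu(P)$, as claimed.

The dessin $\D$ does not depend on the shading, which gives the last assertion.
\end{proof}

\begin{thebibliography}{DFKLS2}

\bibitem[AQS]{AQS} H. Abchir, K. Qazaqzeh and M. Sabak, \emph{On alternateness of the Jones--Kauffman polynomial of virtual links}, arXiv:2610.06752.

\bibitem[AC]{AC} C. Armond and M. Cohen, \emph{A counterexample to Question 1 of ``A survey on the Turaev genus of knots''}, arXiv:1407.3259.

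\bibitem[BK]{BK} H. U. Boden and H. Karimi, \emph{Mock Seifert matrices and unoriented algebraic concordance}, arXiv:2301.05946.

\bibitem[BG]{BG} D. Boley and G. H. Golub, \emph{A survey of matrix inverse eigenvalue problems}, Inverse Problems 3 (1987), 595--622.

\bibitem[BD]{BD} J. C. Bronski and L. DeVille, \emph{Spectral theory for networks with attractive and repulsive interactions}, arXiv:1303.0718.

\bibitem[CK]{CK} A. Champanerkar and I. Kofman, \emph{A survey on the Turaev genus of knots}, arXiv:1406.1945.

\bibitem[CKS]{CKS} A. Champanerkar, I. Kofman and N. Stoltzfus, \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol. 7 (2007), 1531--1540.

\bibitem[Chm]{Chm} S. Chmutov, \emph{Generalized duality for graphs on surfaces and the signed Bollob\'as--Riordan polynomial}, J. Combin. Theory Ser. B 99 (2009), 617--638.

\bibitem[DFKLS1]{DFKLS1} O. T. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin and N. W. Stoltzfus, \emph{The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B 98 (2008), 384--399.

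\bibitem[DFKLS2]{DFKLS2} O. T. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin and N. W. Stoltzfus, \emph{Alternating sum formulae for the determinant and other link invariants}, arXiv:math/0611025.

\bibitem[DL1]{DL1} O. T. Dasbach and A. M. Lowrance, \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, arXiv:1002.0898.

\bibitem[DL2]{DL2} O. T. Dasbach and A. M. Lowrance, \emph{Invariants for Turaev genus one links}, arXiv:1604.03501.

\bibitem[DK]{DK} C. Ding and D. Kim, \emph{Pseudo-orientable ribbon graphs: Matrix--Quasi-tree Theorem and log-concavity}, arXiv:2603.05702.

\bibitem[GL]{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. 47 (1978), 53--69.

\bibitem[Lic]{Lic} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[MMN]{MMN} C. Merino, I. Moffatt and S. Noble, \emph{The critical group of a combinatorial map}, arXiv:2308.13342.

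\bibitem[Sal]{Sal} J. Salez, \emph{Every totally real algebraic integer is a tree eigenvalue}, J. Combin. Theory Ser. B 111 (2015), 249--256.

\bibitem[Tra]{Tra} P. Traczyk, \emph{A combinatorial formula for the signature of alternating diagrams}, Fund. Math. 184 (2004), 311--316.

\end{thebibliography}

\end{document}
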